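# Every transitive modal logic is complete for atomic tense algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every weakly transitive modal algebra embeds, preserving all universal sentences with parameters, into an atomic algebra with a converse operator. Hence nominals, the non-orthodox rules of hybrid logic and past-tense operators can be added conservatively to every normal extension of K4, including the Kripke incomplete ones. This solves a problem of Wolter from 1997. The same method shows that every variety of Heyting algebras is generated by its bi-Heyting members. We also give three limits to transfer over K4: adding nominals can destroy Kripke completeness, adding the hybrid binder need not be conservative, and adding past-tense operators can destroy decidability.

## 1. Introduction

### The problem and previous results

Conradie and Robinson [CR], following ten Cate [tC], give two algebraic semantics for hybrid logic. A *hybrid algebra* is a modal algebra with a nonempty set of designated atoms, over which nominals range.

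- The orthodox calculi $\mathbf H\oplus\Sigma$ and $\mathbf H(@)\oplus\Sigma$ are complete for hybrid algebras.
- The calculi $\mathbf H^+\oplus\Sigma$ and $\mathbf H^+(@)\oplus\Sigma$, which add the non-orthodox rules Name and Paste (or BG), are complete for *permeated* hybrid algebras. These are the atomic, completely additive algebras with all atoms designated.

When does this restriction on algebras change the logic? The same question arises for the minimal tense extension $L_t$ of a modal logic $L$, whose algebras must have a converse operator.

If $L$ is Kripke complete, all these extensions are conservative. In general they are not. Wolter showed that $L\mapsto L_t$ is not injective [W93]. Venema found logics incomplete for atomic algebras [V], and Litak separated many notions of algebraic completeness [L]. Holliday and Litak [HL] showed that a non-transitive logic of van Benthem is incomplete even for completely additive algebras.

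The transitive case has remained open, although Kripke incomplete extensions of S4 have been known since Fine [F]. Wolter asked whether $L\mapsto L_t$ is injective on the extensions of K4, and whether it preserves decidability [W97, pp. 158 and 132]. Chen and Takahashi [CT] list both questions as open in 2026. In the intuitionistic setting, Bezhanishvili, Gabelaia and Jibladze [BGJ, §4] leave open whether coimplication is conservative even over Shehtman's incomplete logic.

Gargov and Goranko [GG] asked more generally which properties survive the addition of nominals, and proved that canonicity does. See [BtC] for further transfer results. Kripke completeness can be lost in tense extensions [W96]. We know of no earlier counterexample for the hybrid calculi.

### Results

Write $\Diamond^+a=a\vee\Diamond a$ and $\Box^+a=a\wedge\Box a$. A modal algebra is *weakly transitive* if it satisfies $\Diamond\Diamond a\le\Diamond^+a$. The corresponding logic wK4 is contained in K4. A *tense algebra* is a modal algebra admitting an operation $\mathsf P$ with
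$$\mathsf Pa\le b\iff a\le\Box b.$$

We write $A\le_1B$, and call $B$ a *1-extension* of $A$, if $A$ is a subalgebra of $B$ and every universal sentence with parameters that holds in $A$ holds in $B$. Then $A$ and $B$ satisfy the same equations, and atoms of $A$ remain atoms of $B$.

**Theorem A.** *Every weakly transitive modal algebra has a 1-extension that is an atomic tense algebra.*

A general frame is *discrete* if all singletons are admissible. It is a *discrete tense frame* if, in addition, the admissible sets are closed under $a\mapsto R[a]$. Such frames interpret $\mathsf P$, nominals, $@$, the global modality $\mathsf E$ and the difference operator. The non-orthodox rules preserve validity on them.

**Theorem B.** *Let $L$ be any normal modal logic containing* wK4.

1. *$L$ is strongly complete for its discrete tense frames. In particular, it is complete for its atomic, completely additive algebras.*
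2. *Every extension of $L$ that is sound for those frames is conservative over $L$. This includes $L_t$ and the hybrid tense extensions with non-orthodox rules. Thus $L\mapsto L_t$ is injective on the extensions of* wK4.
3. *The non-orthodox rules are redundant over $L$, even for formulas containing nominals:*
$$\mathbf H\oplus L=\mathbf H^+\oplus L,\quad \mathbf H(@)\oplus L=\mathbf H^+(@)\oplus L,\quad \mathbf H(\mathsf E)\oplus L=\mathbf H^+(\mathsf E)\oplus L.$$
4. *If validity of $L$ passes from discrete tense frames to their underlying Kripke frames, then $L$ is canonical.*

**Theorem C.** *Every Heyting algebra has a 1-extension that is a bi-Heyting algebra in which every element is a join of completely join-prime elements. Hence adding coimplication is conservative over every superintuitionistic logic.*

**Theorem D.**

1. *There is a finitely axiomatizable $L_1\supseteq\mathrm{K4}$ with the finite model property for which all the hybrid calculi in Theorem B(3) are Kripke incomplete.*
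2. *There is a finitely axiomatizable $L_2\supseteq\mathrm{K4}$ over which hybrid logic with $@$, the binder $\downarrow$ and the non-orthodox rules is not conservative.*
3. *There is a decidable $L_3\supseteq\mathrm{K4}$ with the finite model property whose minimal tense extension is undecidable.*

Theorems B(2) and D(3) answer Wolter's two questions. We do not claim that $L_3$ is finitely axiomatizable.

The main tool is the minimum principle of §2. Its closest precedent is Jibladze and Kuznetsov's algebraic proof [JK] of A. V. Kuznetsov's theorem on KM-algebras. They adjoin a least element to a filter of relatively dense elements, using the locality property of Lemma 2 below. We use locality to obtain minimal elements in all quantifier-free definable sets of open elements.

## 2. A minimum principle

In this section an *algebra* is a modal algebra or a Heyting algebra. An element $u$ of a modal algebra is *open* if $u\le\Box u$. Every element of a Heyting algebra is called open. Open elements are closed under finite meets.

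The following facts are immediate from the definition of $\le_1$.

- The relation $\le_1$ is transitive, and the union of a $\le_1$-chain is a 1-extension of each member.
- If $A\subseteq C\subseteq A^*$ are algebras and $A^*$ is an elementary extension of $A$, then $A\le_1C$.
- An $\exists\forall$-sentence with parameters that holds in $A$ holds in every 1-extension of $A$.

Call $B$ *closed* if every $\exists\forall$-sentence with parameters in $B$ that holds in some 1-extension of $B$ already holds in $B$.

**Lemma 1.** *Every algebra has a closed 1-extension.*

*Proof.* We use the standard chain construction. Well-order the $\exists\forall$-sentences with parameters in $A$, and build a $\le_1$-chain starting from $A$, taking unions at limits. At the step for a sentence $\sigma$, pass to a 1-extension satisfying $\sigma$ if one exists, and otherwise do nothing. Call the union $A'$. Let $B$ be the union of $A\le_1A'\le_1A''\le_1\cdots$.

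Suppose $B\le_1C\models\sigma$, where $\sigma$ is an $\exists\forall$-sentence with parameters in $B$. It has finitely many parameters, so it was considered at some step. Since $C$ is a 1-extension of the algebra at that step, $\sigma$ was made true there. It remains true in $B$. ∎

**Lemma 2 (locality).** *If $u$ is open, the relation $u\wedge a=u\wedge b$ is a congruence.*

*Proof.* The lattice and Boolean operations are clear. For Heyting algebras,
$$u\wedge(a\to b)=u\wedge\big((u\wedge a)\to(u\wedge b)\big).$$
For modal algebras, $u\wedge\Diamond a\le\Box u\wedge\Diamond a\le\Diamond(u\wedge a)$. Hence $u\wedge\Diamond a=u\wedge\Diamond(u\wedge a)$. ∎

**Theorem 3 (minimum principle).** *In a closed algebra $B$, every nonempty set of open elements that is defined by a quantifier-free formula with parameters has a minimal element.*

*Proof.* Let $\delta(x)$ define the set. We may assume that $\delta$ includes the condition that $x$ is open.

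Call a filter of $B$, possibly improper, *good* if each of its members lies above a solution of $\delta$. The filter $\{1\}$ is good, and the union of a chain of good filters is good. Let $F$ be a maximal good filter. By compactness, some elementary extension $B^*$ contains an element $u$ such that
$$\delta(u)\quad\text{and}\quad u\le f\ \text{ for all }f\in F.$$

Let $C$ be the subalgebra of $B^*$ generated by $B\cup\{u\}$. Then $B\le_1C$. The congruence of Lemma 2 identifies $u$ with $1$, so it identifies every element of $C$ with an element of $B$. Consequently:

(1) Every $v\in C$ with $v\le u$ has the form $u\wedge b$ with $b\in B$.

We claim that $u$ is a minimal solution of $\delta$ in $C$. Since $\delta$ is quantifier-free, it has the same meaning in $C$ and $B^*$. Suppose $v\in C$, $v\le u$ and $\delta(v)$. Put
$$F'=\{b\in B:v\le b\}.$$
This filter contains $F$. For $b\in F'$, the sentence $\exists x(\delta(x)\wedge x\le b)$ holds in $B^*$, and hence in $B$. So $F'$ is good, and $F'=F$ by maximality.

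By (1), write $v=u\wedge b$ with $b\in B$. Then $b\in F'=F$, so $u\le b$ and $v=u$. This proves the claim.

Thus $C$ satisfies
$$\exists x\,\big[\delta(x)\wedge\forall y\,(\delta(y)\wedge y\le x\to y=x)\big].$$
Since $B$ is closed, so does $B$. ∎

## 3. Proofs of Theorems A and C

### Proof of Theorem A

By Lemma 1, it suffices to show that every closed, weakly transitive algebra $B$ is an atomic tense algebra. Weak transitivity implies that $\Box^+a$ is open for every $a$.

**The converse operator.** Fix $a\in B$. By Theorem 3 there is a minimal open element $a^\uparrow$ above $a$. It is the least such element, since open elements are closed under meets.

Consider the ideal
$$I=\{z\le a:a\wedge\Diamond z=0\}.$$
We show that $I$ has a greatest element. By Theorem 3, choose $u$ minimal among the open elements with $a\wedge\neg u\in I$. This set is nonempty, since it contains $1$. Put $z=a\wedge\neg u$.

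For any $z'\in I$, the element $u'=u\wedge\Box^+\neg z'$ is open, and
$$a\wedge\neg u'=z\vee(a\wedge\Diamond^+z')=z\vee z'\in I.$$
Minimality gives $u'=u$, so $z'\le z$. Thus $z$ is the greatest element of $I$.

Define $\mathsf Pa=a^\uparrow\wedge\neg z$. We have $a\le a^\uparrow\le\Box a^\uparrow$ and $a\le\Box\neg z$, so $a\le\Box\mathsf Pa$. Hence $\mathsf Pa\le b$ implies $a\le\Box b$.

Conversely, suppose $a\le\Box b$. Then $a\wedge\neg b\in I$, so $a\wedge\neg z\le b$. Also $a\le\Box^+(a\vee b)$, so $a^\uparrow\le a\vee b$. Therefore
$$\mathsf Pa\le(a\vee b)\wedge\neg z\le b.$$

**Atomicity.** Suppose that $b\ne0$ has no atom below it. By Theorem 3, choose a minimal open $u$ with $u\wedge b\ne0$. Put $c=u\wedge b$.

If $0\ne d\le c$, then $u\wedge\Box^+\neg d$ is open and strictly below $u$. It is therefore disjoint from $b$. This shows that
$$c\le\Diamond^+d\qquad\text{whenever }0\ne d\le c.$$
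Any such $d$ is the join of two disjoint nonzero elements $d_1,d_2$, because it is not an atom. Hence
$$d\le c\le(d_1\vee\Diamond d_1)\wedge(d_2\vee\Diamond d_2)\le\Diamond d.$$
Weak transitivity now gives $\Diamond c\le\Diamond\Diamond d\le d\vee\Diamond d=\Diamond d$. So $B$ satisfies
$$\forall d\,(0\ne d\le c\ \to\ \Diamond d=\Diamond c).\tag{2}$$

Take an ultrafilter of $B$ containing $c$. By compactness, some elementary extension $B^*$ has a nonzero element $e$ below all its members. Let $C$ be the *Boolean* subalgebra of $B^*$ generated by $B\cup\{e\}$. For each $x\in B$, either $e\le x$ or $e\le\neg x$. So $e$ is an atom of $C$.

Let $y\in C$. Since $e\le c$, we have $y\wedge\neg c\in B$. By (2) in $B^*$, the element $\Diamond(y\wedge c)$ is $0$ or $\Diamond c$. Thus
$$\Diamond y=\Diamond(y\wedge\neg c)\vee\Diamond(y\wedge c)\in B.$$
So $C$ is a modal subalgebra of $B^*$, and $B\le_1C$. The $\exists\forall$-sentence "there is an atom below $b$" holds in $C$, and hence in $B$. This is a contradiction. ∎

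### Proof of Theorem C

Let $B$ be a closed 1-extension of the given Heyting algebra, and let $a,b\in B$.

The set $\{x:a\le b\vee x\}$ is a filter. By Theorem 3 it has a minimal, and hence a least, element. This is the coimplication, so $B$ is bi-Heyting.

If $a\not\le b$, choose $u$ minimal such that $u\le a$ and $u\not\le b$. For every $y$,
$$u\not\le y\iff u\wedge y<u\iff u\wedge y\le b\iff y\le u\to b.$$
The elements not above $u$ therefore form a principal ideal, so $u$ is completely join-prime. As $b$ was arbitrary, $a$ is the join of the completely join-prime elements below it.

Finally, apply this to the Lindenbaum algebra of a superintuitionistic logic $L$. The resulting bi-Heyting algebra validates $L$ and refutes every intuitionistic formula outside $L$. This proves conservativity. ∎

## 4. Proof of Theorem B

We recall the standard representation.

**Lemma 4.** *Every nontrivial atomic tense algebra is isomorphic to the algebra of admissible sets of a discrete tense frame.*

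*Proof.* Take the atoms as points, put $xRy$ iff $x\le\Diamond y$, and represent each element by the set of atoms below it. This is a Boolean embedding, and its image contains all singletons. The adjunction gives
$$a\wedge\Diamond b=0\iff\mathsf Pa\wedge b=0,$$
so $xRy$ iff $y\le\mathsf Px$. Hence $x\le\Diamond b$ iff $\mathsf Px\wedge b\ne0$, iff $xRy$ for some atom $y\le b$. Symmetrically, $y\le\mathsf Pa$ iff $xRy$ for some atom $x\le a$. ∎

**(1)** Let $\Gamma$ be $L$-consistent. By compactness, the Lindenbaum algebra of $L$ has an elementary extension with a nonzero element below $[\gamma]$ for all $\gamma\in\Gamma$. Apply Theorem A to that extension, and choose an atom below this element. Lemma 4 gives a discrete tense frame for $L$ in which $\Gamma$ is satisfied at that atom. The algebra of a discrete frame is atomic. It is also completely additive, because its existing joins are unions.

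**(2)** By (1), every modal formula outside $L$ fails in one of these frames.

**(3)** Each of the three orthodox calculi is complete for the hybrid algebras validating its axioms ([CR]; for $\mathsf E$, see [tC]). In these algebras $@_xa$ is $1$ if $x\le a$ and $0$ otherwise, while $\mathsf Ea$ is $1$ if $a\ne0$ and $0$ otherwise.

Suppose $\varphi$ is not derivable in the orthodox calculus. Then it fails in an $L$-algebra $A$, under an assignment sending nominals to atoms. Extend $A$ by Theorem A. The extension validates $L$, the values of the nominals remain atoms, and all formulas keep their values. By Lemma 4, $\varphi$ fails in a discrete frame for $L$. The non-orthodox calculus is sound for this frame, so it does not derive $\varphi$.

**(4)** By (1) and the hypothesis, $L$ is the logic of its Kripke frames. An ultraproduct of such frames, with the ultraproducts of subsets as admissible sets, is a discrete tense frame. It validates $L$ by Łoś's theorem. By the hypothesis, its underlying Kripke frame also validates $L$. Finally, the logic of a class of frames closed under ultraproducts is canonical, by Goldblatt's form of Fine's theorem [G]. ∎

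**Sharpness.** Holliday and Litak [HL] prove that every completely additive algebra validating
$$\Box\Diamond\top\to\Box(\Box(\Box p\to p)\to p)$$
validates $\Box\Diamond\top\to\Box\bot$. Van Benthem's general frame [HL, §2] validates the first formula and refutes the second. Its relation satisfies $R^3\subseteq R^2$. So Theorems A and B(1) fail if weak transitivity is replaced by $\Diamond^3p\to\Diamond^2p$. They also fail for two transitive modalities, since the provability logic GLB is incomplete for completely additive algebras [HL].

## 5. Proofs of Theorem D(1) and D(2)

### 5.1 The logic $L_1$

We say that $x$ *sees* $y$ if $xRy$. Define variable-free formulas
$$O=\Diamond\top\wedge\Box\Diamond\top,\quad U=\neg\Diamond O,\quad M=\Diamond O\wedge\neg O,\quad V=M\wedge\neg\Diamond M,\quad W=\Diamond M.$$
In a transitive frame, $O$ consists of the points that neither are nor see a dead end. Both $O$ and $U$ are closed under successors, and $O\subseteq\Diamond O$ and $W\subseteq M$. So the four *sorts* $O,U,V,W$ partition the frame. Only $W$-points see points of $V\cup W$.

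Put
$$S(p)=\Diamond\big(V\wedge\Diamond(U\wedge p)\big)\wedge\Diamond\big(V\wedge\neg\Diamond(U\wedge p)\big).$$
Note that $S(p)$ implies $W$. Let $L_1$ be K4 together with:

- **(A1)** $\Diamond(\neg O\wedge p)\to\Diamond(\neg O\wedge p\wedge\neg\Diamond(\neg O\wedge p))$;
- **(A2)** $\Box(O\to p)\vee\Box(O\to\neg p)$;
- **(A3)** $\Box(Z\wedge\Box^+p\to q)\vee\Box(Z\wedge\Box^+q\to p)$, for $Z=U$ and $Z=W$;
- **(A4)** $S(p)\wedge\Diamond W\to\Diamond(S(p)\vee S(\Diamond p))$.

Axiom (A1) is Löb's axiom relativized to $\neg O$. It holds in every finite transitive frame whose points outside $O$ are irreflexive. Axiom (A2) says that each point has at most one $O$-successor. Axiom (A3) says that, of any two distinct $Z$-successors of a point, one sees the other. The conditions for (A2) and (A3) hold in the canonical model, by the usual arguments for functionality and K4.3.

We will show that
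$$\theta=S(\Diamond\top)\to\Diamond^+\big(W\wedge\neg\Diamond W\wedge\Diamond(V\wedge\neg\mathbf i)\big),$$
where $\mathbf i$ is a nominal, is valid in all Kripke frames for $L_1$ but is not derivable.

### 5.2 Validity

In any frame, let $G=\bigcup_u S(\{u\})$, where $u$ ranges over all points.

**Lemma 5.** *Suppose a discrete frame validates $L_1$ and $G$ is admissible. Then every point satisfying $S(\Diamond\top)$ equals or sees a point of $W\wedge\neg\Diamond W$ that has two distinct $V$-successors.*

*Proof.* The frame is transitive, since it is discrete and validates K4.

We have $S(a)\subseteq G$ for every set $a$. Indeed, at a point of $S(a)$, one $V$-successor sees some $u\in U\cap a$, and another does not see $u$.

Let $x$ satisfy $S(\Diamond\top)$. By (A1) applied to $G$, the point $x$ equals or sees some $y\in G$ with no successor in $G$. Choose $u$ with $y\in S(\{u\})$. If $y$ satisfied $\Diamond W$, then (A4) would give it a successor in $S(\{u\})\cup S(\Diamond\{u\})\subseteq G$. So $y$ satisfies $W\wedge\neg\Diamond W$. It has two distinct $V$-successors because it lies in $S(\{u\})$. ∎

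In particular, $\theta$ is valid in every Kripke frame for $L_1$.

### 5.3 Non-derivability

We use finite frames modelled on Fine's frame [F]. For $n\ge2$, let $F_n$ have points
$$o,\qquad u_0,\dots,u_n,\qquad v_0,\dots,v_n,\qquad w_0,\dots,w_{n-1}.$$
Its relation is the transitive closure of
$$oRo,\quad u_{k+1}Ru_k,\quad v_kRu_k,\quad v_kRo,\quad w_kRv_k,\quad w_kRw_{k+1},\quad w_{n-1}Rv_n.$$
The sorts are as the letters indicate, and (A1)–(A3) hold.

For (A4), we may assume that some $u_m$ satisfies $p$. Take $m$ least. Then $S(p)=\{w_k:k<m\}$. Suppose $w_k$ satisfies $S(p)\wedge\Diamond W$, so that $k<m$ and $k+1<n$. If $k+1<m$, then $w_{k+1}\in S(p)$. Otherwise $m=k+1<n$, and $w_{k+1}\in S(\Diamond p)$. Thus $F_n\models L_1$.

Take a nonprincipal ultraproduct of the powerset algebras of the $F_n$. Let $e$ be the element represented by the sets $\{v_{n-1},v_n\}$, and let $C$ be the subalgebra generated by $e$. Then $C$ validates $L_1$, and in $C$ we have
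$$S(\Diamond\top)\ne0,\qquad W\wedge\neg\Diamond W\le\Box(V\to e).\tag{3}$$

**Lemma 6.** *The element $e$ is an atom of $C$.*

*Proof.* The element $g=O\vee U\vee e$ is open, and $g\wedge e=g\wedge V$. By Lemma 2, $e\wedge s(e)=e\wedge s(V)$ for every term $s(x)$.

Now $s(V)$ is a variable-free formula, say of modal depth $d$. By induction on $d$, all $u_j$ with $j\ge d$ agree on variable-free formulas of depth at most $d$. Hence $v_{n-1}$ and $v_n$ agree on $s(V)$ when $n>d$. So $e\wedge s(e)$ is $0$ or $e$. Clearly $e\ne0$. ∎

By (3), $\theta$ fails in $C$ when $\mathbf i$ is assigned $e$. By Theorem A and Lemma 4, it fails in a discrete tense frame for $L_1$. So none of the hybrid calculi derives $\theta$, even with tense operators added.

### 5.4 The finite model property

The next proposition completes the proof of Theorem D(1).

**Proposition 7.** *$L_1$ has the finite model property.*

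*Proof.* Let $\varphi$ hold at a point $r$ of the canonical model. If $r\in O$, the submodel generated by $r$ has at most two points, and its frame validates $L_1$. Otherwise (A1) allows us to choose $r$ irreflexive and outside $O$. Work in the submodel generated by $r$.

There is at most one $O$-point, which we call $o$. Any two distinct $U$-points are comparable, as are any two distinct $W$-points.

Suppose a formula $\chi$ is true somewhere, and implies $U$ or implies $W$. By (A1) and comparability, exactly one point $\tau(\chi)$ satisfies $\chi\wedge\neg\Diamond\chi$. This point is irreflexive, and every other $\chi$-point sees it. Hence every point satisfying $\Diamond\chi$ sees it.

**Step 1: selecting witnesses.** For a formula $\psi$, its *witnesses* are those of the following points that exist:

- $o$, $\tau(U\wedge\psi)$ and $\tau(W\wedge\psi)$;
- one chosen $(V\wedge\psi)$-successor of $\tau(\Diamond(V\wedge\psi))$, called the *$V$-witness*.

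Every point satisfying $\Diamond\psi$ sees a witness satisfying $\psi$. All witnesses except $o$ are irreflexive.

Let $\Phi$ be the set of subformulas of $\varphi,O,U,V,W$. Let $Y_0$ consist of $r$ and the witnesses for the members of $\Phi$. Every induced submodel containing $Y_0$ preserves the truth values of formulas in $\Phi$, and so preserves the sorts. If $r\notin W$, there are no $W$-points, and the frame on $Y_0$ validates all the axioms. So assume $r\in W$.

List the $U$-points of $Y_0$ as $u_0,\dots,u_n$, with $u_jRu_k$ iff $k<j$. Each $u_m$ has the form $\tau(\chi)$, so it is the only point satisfying some formula $\chi_m$. Let $S_m$ be the truth set of $S(\chi_m)$, put $S_{n+1}=\varnothing$, and let $t=\tau(W)$.

Enlarge $Y_0$ to $Y$ by adding $t$, the points $\tau(S(\chi_m))$, and the $V$-witnesses for $\Diamond\chi_m$ and $\neg\Diamond\chi_m$, whenever they exist. No $U$-points are added. The finite frame on $Y$ validates (A1)–(A3), and in it $S(\{u_m\})=S_m\cap Y$.

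In this frame, $S(p)$ and $S(\Diamond p)$ depend only on the least $m$ with $u_m\in p$. Therefore (A4) amounts to the following conditions, for $m\le n$:

$(*_m)$ Every point of $S_m\cap Y$ other than $t$ sees a point of $(S_m\cup S_{m+1})\cap Y$.

This condition is immediate if $S_m=\varnothing$ or $t\in S_m$. Otherwise call $m$ *critical*.

**Step 2: at most one condition fails.** We argue in the generated canonical model. Let $m$ be critical. Then $\tau(S(\chi_m))$ sees $t$. By (A4), it sees a point $y_m\notin S_m$ satisfying $S(\Diamond\chi_m)$. This has three consequences.

- **(a)** Some $V$-successor of $y_m$ sees a $U$-point that sees $u_m$.
- **(b)** Every $V$-successor of $t$ sees $u_m$. Indeed, by (a) and $y_m\notin S_m$, this holds for the $V$-successors of $y_m$, and $y_m$ equals or sees $t$.
- **(c)** If $m<n$, some $V$-successor of $y_m$ does not see $u_{m+1}$.

The point $t$ has a $V$-successor, since it sees an $M$-point and no $W$-point. Every $V$-point sees a dead end, and hence sees $u_0=\tau(U)$. So there is a greatest $h$ such that some $V$-point sees $u_h$. For $m>h$ we have $S_m=\varnothing$.

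We claim that some $V$-successor of $t$ sees $u_h$. If $t\in S_h$, this is clear. If $h$ is critical, it follows from (b). If $S_h=\varnothing$, then all $V$-points see $u_h$, because $r$ sees them all and $r\notin S_h$.

Consequently the $V$-witness $v\in Y$ for $\Diamond\chi_h$ is seen by $t$, and hence by every $W$-point.

Now let $m<h$ be critical. The point $y_m$ sees $v$, which sees $u_{m+1}$. With (c), this gives $y_m\in S_{m+1}$. Every point of $S_m$ sees $y_m$, and therefore sees $\tau(S(\chi_{m+1}))\in Y$. So $(*_m)$ holds. If $h$ is not critical, the proof is finished.

**Step 3: repairing the last condition.** Suppose $h$ is critical. By (a), some $V$-point sees $u^+=\tau(U\wedge\Diamond\chi_h)$. This point is irreflexive and sees $u_h$. By maximality of $h$, it neither equals nor sees any $u_m$ with $m>h$. Thus $u^+\notin Y$, and its successors in $Y$ are $u_0,\dots,u_h$.

Add to $Y$ the point $u^+$ and a new copy $v^+$ of $v$, with their original valuations. Add exactly these edges:

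- $u^+$ sees $u_0,\dots,u_h$;
- $v^+$ sees $o,u_0,\dots,u_h$ and $u^+$;
- every $u_m$ with $m>h$ sees $u^+$;
- every $W$-point of $Y$ sees $u^+$ and $v^+$.

The resulting frame is transitive.

We check that formulas in $\Phi$ keep their original truth values, where the original of $v^+$ is $v$. All required edges to witnesses are present. Every edge corresponds to an original edge, except possibly edges into $u^+$. These are harmless. If $\psi\in\Phi$ holds at $u^+$, then $\tau(U\wedge\psi)$ is among $u_0,\dots,u_h$, and the original of every predecessor of $u^+$ sees all these points. Truth preservation follows by induction on formulas.

So the sorts are preserved, and (A1)–(A3) still hold. The sets $S(\{u_m\})$ are unchanged, since $v$ and $v^+$ have the same predecessors and see the same points $u_m$. The point $u^+$ comes directly after $u_h$ in the $U$-chain. Moreover $t\in S(\{u^+\})$, because $t$ sees both $v$ and $v^+$. Hence the conditions for $u_h$ and $u^+$ hold, and the others are unaffected.

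The resulting finite frame validates $L_1$, and $\varphi$ holds at $r$. ∎

### 5.5 The binder

Let
$$L_2=L_1\oplus\big(W\wedge\neg\Diamond W\wedge\Diamond(V\wedge p)\to\Box(V\to p)\big).$$
The algebra $C$ of §5.3 validates the new axiom by (3), because either $e\le p$ or $e\le\neg p$. Hence $\neg S(\Diamond\top)\notin L_2$.

In a discrete frame, the new axiom says that each point of $W\wedge\neg\Diamond W$ has at most one $V$-successor. By Lemma 5, $\neg S(\Diamond\top)$ is therefore valid in every discrete frame for $L_2$ in which $G$ is admissible. The set $G$ is defined by the sentence
$${\downarrow}x.\,\Diamond\Big(V\wedge\Diamond\big(U\wedge{\downarrow}y.\,@_x\Diamond(V\wedge\neg\Diamond y)\big)\Big).$$

Add the axioms of $L_2$, as schemes, to the standard calculus for $@$ and $\downarrow$ with the non-orthodox rules. The named-model construction [BlC] satisfies any consistent sentence in a model where every point is named by a nominal and all theorems that are sentences hold everywhere. The sets defined by sentences in such a model form a discrete frame for $L_2$, and they include $G$.

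So $S(\Diamond\top)$ is inconsistent in this calculus, although it is $L_2$-consistent. This proves Theorem D(2). ∎

## 6. Proof of Theorem D(3)

For $k\ge1$ and $2\le s\le\omega$, let $T_{k,s}$ have points $r$, $o$, $m_j$ for $j<k$, and $u_j$ for $j<s$. Its transitive relation is as follows:

- $o$ sees only itself;
- $u_j$ sees the $u_i$ with $i<j$;
- $m_j$ sees $o$, $u_0$ and the $m_i$ with $i<j$;
- $r$ sees all other points.

Call $(k,s)$ *allowed* if $s$ is finite and either $s\le k$ or the $k$-th Turing machine runs for at least $s-k$ steps on empty input. This condition is decidable. Let $L_3$ be the logic of the frames $T_{k,s}$ with $(k,s)$ allowed. It contains K4 and has the finite model property.

**$L_3$ is decidable.** Suppose $\varphi$ is satisfied in a model on $T_{k,s}$, where $s$ may be $\omega$. Let $N$ be the number of its subformulas plus $2$.

Keep $r,o,u_0$. In each of the two chains, keep for each subformula the point of least index where it holds, if there is one. Keep further points until the chains have lengths $\min(k,N)$ and $\min(s,N)$. The induced submodel preserves all subformulas of $\varphi$ and contains a point satisfying $\varphi$. So $\varphi$ is satisfiable in $T_{\min(k,N),\min(s,N)}$.

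If $(k,s)$ is allowed, so is the new pair. For $k\le N$ we have only decreased $s$, and for $k>N$ the new second coordinate is at most the first. It therefore suffices to test the finitely many allowed pairs with $k,s\le N$.

**$(L_3)_t$ is undecidable.** With $U$ and $M$ as in §5.1, put
$$\rho_k=\Diamond(U\wedge\Diamond\top)\wedge\Diamond^kM\wedge\neg\Diamond^{k+1}M.$$
In $T_{k',s}$, this formula holds exactly at $r$ if $k'=k$, and nowhere otherwise. Define
$$\alpha_k=U\wedge\mathsf P\rho_k,\qquad \beta_k=\mathsf P\alpha_k\wedge\neg\mathsf P(\alpha_k\wedge\neg\mathsf P\alpha_k).$$

Suppose machine $k$ never halts. Then every $(k,s)$ with $s$ finite is allowed, so the selection argument above shows that $T_{k,\omega}$ validates $L_3$. In that frame, $\beta_k$ holds at $u_0$. Hence $\neg\beta_k\notin(L_3)_t$.

Suppose machine $k$ halts. Then the allowed values of $s$ for this $k$ are bounded by some $n$. Hence $\rho_k\to\Box(U\to\Box^n\bot)\in L_3$, and so $\alpha_k\to\Box^n\bot\in(L_3)_t$.

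If $\beta_k$ held at a point $x$ of the canonical model of $(L_3)_t$, transitivity would give an infinite sequence $\cdots Ry_2Ry_1Rx$ of points satisfying $\alpha_k$. Then $y_n$ would satisfy both $\Diamond^n\top$ and $\Box^n\bot$. Hence $\neg\beta_k\in(L_3)_t$.

Thus $\neg\beta_k\in(L_3)_t$ if and only if machine $k$ halts. ∎

## References

[BGJ] G. Bezhanishvili, D. Gabelaia, M. Jibladze, *A negative solution of Kuznetsov's problem for varieties of bi-Heyting algebras*, arXiv:2104.05961.

[BtC] N. Bezhanishvili, B. ten Cate, *Transfer results for hybrid logic. Part I: the case without satisfaction operators*, J. Logic Comput. 16 (2006).

[BlC] P. Blackburn, B. ten Cate, *Pure extensions, proof rules, and hybrid axiomatics*, Studia Logica 84 (2006).

[tC] B. ten Cate, *Model theory for extended modal languages*, PhD thesis, University of Amsterdam, 2005.

[CT] Q. Chen, T. Takahashi, *Most properties are undecidable for transitive tense logics*, AiML 2026, arXiv:2606.31863.

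[CR] W. Conradie, C. Robinson, *Algebraic semantics for hybrid logics*, arXiv:1604.06901.

[F] K. Fine, *An incomplete logic containing S4*, Theoria 40 (1974).

[GG] G. Gargov, V. Goranko, *Modal logic with names*, J. Philos. Logic 22 (1993).

[G] R. Goldblatt, *Varieties of complex algebras*, Ann. Pure Appl. Logic 44 (1989).

[HL] W. H. Holliday, T. Litak, *Complete additivity and modal incompleteness*, Rev. Symb. Logic 12 (2019), 487–535.

[JK] M. Jibladze, E. Kuznetsov, *An explicit Kuznetsov–Muravitsky enrichment*, Ann. Pure Appl. Logic 176 (2025), 103628.

[L] T. Litak, *An algebraic approach to incompleteness in modal logic*, PhD thesis, JAIST, 2005.

[V] Y. Venema, *Atomless varieties*, J. Symb. Logic 68 (2003).

[W93] F. Wolter, *Lattices of modal logics*, PhD thesis, Freie Universität Berlin, 1993.

[W96] F. Wolter, *A counterexample in tense logic*, Notre Dame J. Formal Logic 37 (1996).

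[W97] F. Wolter, *Completeness and decidability of tense logics closely related to logics above K4*, J. Symb. Logic 62 (1997), 131–158.
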